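\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\case}[2]{\par\smallskip\noindent\textit{Case #1: #2}\ }

\title{Triconnected Planar Graphs:\\
Optimal Logical Width and\\
Logarithmic Depth with Five Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Five variables and quantifier depth below $4.5\log_2 n+29$ suffice to define
any triconnected planar graph on $n$ vertices in first order logic without
counting. This improves Verbitsky's bounds of 15 variables and depth
$11\log_2 n+43$, and the number of variables is optimal. If the depth is not
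restricted, four variables suffice with exactly three exceptions: the
tetrahedron, the cube, and the triakis tetrahedron. Infinitely many
triconnected planar graphs need four variables.
\end{abstract}

\section{Introduction}

Consider first order sentences whose only relations are adjacency and
equality. Such a sentence \emph{defines} a graph $G$ if the graphs satisfying
it are precisely those isomorphic to $G$. The least number of variables in a
defining sentence, where variables may be reused, is the \emph{logical width}
$W(G)$. The least quantifier depth of a defining sentence with $k$ variables
is denoted by $D^k(G)$. These parameters govern the count-free
Weisfeiler-Lehman algorithm. If $D^k(G)=O(\log n)$ throughout a class of
graphs, then the $(k-1)$-dimensional algorithm identifies its members in
$O(\log n)$ rounds and can be implemented in $\mathrm{AC}^1$ \cite{CFI,GV}.

Planar graphs have unbounded logical width, as stars show. For triconnected
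planar graphs, however, Verbitsky \cite{Ver} proved that
$D^{15}(G)<11\log_2n+43$.

Subsequent progress has concerned the stronger logic with counting
quantifiers, in which all planar graphs have bounded width by a theorem of
Grohe \cite{Gro}. Kiefer, Ponomarenko, and Schweitzer \cite{KPS} showed that
four variables suffice there. Garc\'{\i}a, Montealegre, R\'{\i}os-Wilson, and
Valenzuela \cite{GMRV} recently obtained the optimal number three. Grohe and
Kiefer \cite{GK} achieved logarithmic depth for all planar graphs with an
unspecified constant number of variables. These statements do not bound
$W(G)$, since one counting quantifier can replace arbitrarily many variables.
To our knowledge, 15 has remained the best bound stated for the logic without
counting, even with no restriction on the depth. We improve both of
Verbitsky's parameters simultaneously.

\begin{theorem}\label{thm:depth}
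Every triconnected planar graph $G$ of order $n$ satisfies
$D^5(G)<4.5\log_2n+29$.
\end{theorem}

\begin{corollary}
The count-free 4-dimensional Weisfeiler-Lehman algorithm distinguishes a
triconnected planar graph of order $n$ from every non-isomorphic graph in
$O(\log n)$ rounds.
\end{corollary}

The number 5 in Theorem \ref{thm:depth} cannot be lowered. Our second result
finds all the graphs whose logical width attains it.

\begin{theorem}\label{thm:width}
The tetrahedron, the cube, and the triakis tetrahedron have logical width $5$.
Every other triconnected planar graph has logical width at most $4$, with
equality for infinitely many graphs.
\end{theorem}

Here the triakis tetrahedron is $K_4$ with a vertex of degree 3 inserted in
each face. The depth in Theorem \ref{thm:depth} is optimal up to a constant
factor: wheels, like cycles, require depth $\log_2n-O(1)$ with any number of
variables (cf.\ \cite{Spe}). We do not determine the best factor, and we leave
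it open whether the four-variable definitions of Theorem \ref{thm:width} can
have logarithmic depth.

The proof of Theorem \ref{thm:depth} keeps the division of \cite{Ver} into a
local and a global part. Section \ref{s:local} recovers the faces from the
abstract graph. The boundary geodesics, the zigzag between them, and the paths
bypassing their common points all come from \cite{Ver}. The savings come from
working with a single pair of poles and from certifying the answer by a single
walk. Section \ref{s:global} carries the local information across the graph.
Grohe and Verbitsky \cite{GV} did this with five pebbles when an oriented
rotation system is part of the structure, and De Santis et al.\ \cite{DS} with
four pebbles in linearly many rounds. No orientation is available to us. We
use walks on flags, similar to the angle walks of \cite{GK}, and let a distant
pebble take the place of the orientation. Theorem \ref{thm:width} is proved in
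Section \ref{s:width}. It follows the plan of \cite{KPS}, which is to apply
Tutte's spring theorem and then classify the graphs where fixing two vertices
is not enough. We carry out both steps without counting.

\section{Notation and basic facts}

Logarithms are to base 2. We fix $n\ge4$ and put $\lambda=\lceil\log n\rceil$.

\subsection{Graphs}

We write $\Gamma(v)$ for the neighborhood of $v$, $d(u,v)$ for the distance,
and $P[u,v]$ for a segment of a path $P$. Planar graphs are drawn on the
sphere. In a triconnected planar graph $G$ every facial cycle is induced, and
two distinct facial cycles have at most a vertex or an edge in common. The
graph $G-v$ is biconnected, and $\Gamma(v)$ lies on one of its facial cycles
in the order of the edges around $v$. See \cite{MT} for background.

A \emph{flag} is a triple $f=(f_0,f_1,f_2)$ of consecutive vertices of a
facial cycle. There are $4|E(G)|<12n$ flags if $G$ has order $n$. Three
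involutions act on them from the right:
\begin{itemize}
\item $(a,b,c)\tau=(c,b,a)$;
\item $(a,b,c)\rho$ is the other flag beginning with $a,b$;
\item $(a,b,c)\kappa$ is the flag beginning with $b,a$ on the same face.
\end{itemize}
As $G$ is connected, they generate a transitive group. Comparing first entries
shows that
\begin{equation}\label{eq:noncomm}
f\rho\tau\ne f\tau\rho\quad\text{for every flag }f.
\end{equation}

\subsection{Logic}

In Section \ref{s:local} we use formulas with two \emph{parameters} $s,t$,
which are never quantified, and three further variables. We say that a
relation \emph{has depth $r$} if it is defined by such a formula of quantifier
depth at most $r$.

\begin{lemma}[Halving]\label{lem:halving}
The composition of $k$ binary relations of depth $r$ has depth
$r+\lceil\log k\rceil$.
\end{lemma}

\begin{proof}
Write it as $\exists z\,(R(x,z)\wedge R'(z,y))$, where $R$ and $R'$ are
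compositions of at most $\lceil k/2\rceil$ relations. Recurse with the three
variables permuted.
\end{proof}

In particular, $d(x,y)=k$ has depth $\lambda$ for each $k\le n$, and no
parameters are needed for it. The next standard observation lets us work
inside one graph.

\begin{lemma}\label{lem:define}
Let $\bar a$ be a $k$-tuple of vertices of $G$. Suppose that, for all $u\ne v$,
the tuples $(\bar a,u)$ and $(\bar a,v)$ disagree on a formula with $k+2$
variables and depth at most $r$. Then $D^{k+2}(G)\le r+k+2$.
\end{lemma}

\begin{proof}
Taking conjunctions, we get formulas $\varphi_v(\bar x,y)$ such that
$\varphi_v(\bar a,y)$ holds in $G$ exactly for $y=v$. Let $\alpha_{uv}(y,z)$
state the equality and adjacency relations between $u$ and $v$. Then $G$ is
defined by
\begin{multline*}
\exists\bar x\,\Big(\bigwedge_v\exists y\,\varphi_v(\bar x,y)\ \wedge\
\forall y\bigvee_v\varphi_v(\bar x,y)\\
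\wedge\ \forall y\forall z\bigwedge_{u,v}
\big(\varphi_u(\bar x,y)\wedge\varphi_v(\bar x,z)\to\alpha_{uv}(y,z)\big)\Big),
\end{multline*}
where $\varphi_v(\bar x,z)$ is obtained by interchanging $y$ and $z$.
\end{proof}

\subsection{Games}

The $k$-pebble Ehrenfeucht-Fra\"{\i}ss\'e game is played on two graphs with
$k$ pairs of pebbles. In each round Spoiler puts a pebble, possibly one
already in use, on a vertex of one graph, and Duplicator puts its mate in the
other graph. Spoiler wins as soon as the pebbles fail to form a partial
isomorphism.

\begin{proposition}[see {\cite[Theorem 6.10]{Imm}}]\label{prop:game}
Spoiler can win from a given position within $r$ rounds if and only if the two
pebbled tuples disagree on a $k$-variable formula of depth at most $r$.
\end{proposition}

\section{Local strategy}\label{s:local}

The goal of this section is to make Duplicator respect flags and the three
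involutions.

\begin{lemma}\label{lem:local}
There are five-variable formulas $\Phi$ and $\Psi$ of depth at most
$2\lambda+7$ with the following properties in every triconnected planar graph
of order $n$.
\begin{enumerate}
\item $\Phi(a,b,c)$ holds if and only if $(a,b,c)$ is a flag.
\item For flags $(a,b,c)$ and $(b,a,e)$, the formula $\Psi(a,b,c,e)$ holds if
and only if they lie on the same face.
\end{enumerate}
\end{lemma}

We derive this from a statement about biconnected graphs.

\begin{definition}
A \emph{strip} consists of a biconnected sphere graph $J$ with at most $n$
vertices, a face of $J$ with boundary cycle $C$, and two distinct
\emph{poles} $s,t\in C$. The two $s$-$t$-paths in $C$ are the \emph{arcs}
$C_-$ and $C_+$.
\end{definition}

\begin{lemma}\label{lem:side}
There is a formula $\sigma(s,t,x,y)$ with parameters $s,t$, three further
variables, and depth at most $2\lambda+5$ with the following property. In
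every strip, for all $x,y\in C\setminus\{s,t\}$, it holds if and only if $x$
and $y$ lie on the same arc.
\end{lemma}

The formula refers only to the graph $J$ and the poles, not to the face.
Subsections \ref{ss:boundaries}--\ref{ss:side} prove this lemma.

\subsection{Boundaries and arches}\label{ss:boundaries}

Fix a strip. By a \emph{geodesic} we mean a shortest $s$-$t$-path. Let $I$ be
the set of vertices lying on geodesics. The \emph{level} of $p\in I$ is
$h(p)=d(s,p)$. We write $p\le q$ if $d(s,p)+d(p,q)+d(q,t)=d(s,t)$. This is a
partial order on $I$, and a shortest path from $p$ to $q\ge p$ is called
\emph{ascending}. Membership in $I$, the order, and all conditions on levels
have depth $\lambda$. A \emph{bottleneck} is a vertex lying on every geodesic
or, equivalently, a vertex of $I$ that is alone on its level.

Join the poles by a curve $\gamma$ through the distinguished face. It cuts the
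face into two open discs $O_-$ and $O_+$, where $O_\eps$ is bounded by
$C_\eps\cup\gamma$. For a geodesic $P$, let $D_\eps(P)$ be the open region of
the Jordan curve $P\cup\gamma$ that contains $O_\eps$.

\begin{lemma}\label{lem:boundary}
For each sign $\eps$ there is a geodesic $B_\eps$ such that
$D_\eps(B_\eps)\subseteq D_\eps(P)$ for every geodesic $P$.
\end{lemma}

\begin{proof}
Choose $B_\eps$ with $D=D_\eps(B_\eps)$ minimal under inclusion. If a geodesic
$P$ entered $D$, it would have a segment $P[p,q]$ with ends on $B_\eps$ and
interior in $D$. Substituting this segment for $B_\eps[p,q]$ would give a
geodesic with a smaller region. Thus $D$ misses $P\cup\gamma$. Being connected
and containing $O_\eps$, it lies in $D_\eps(P)$.
\end{proof}

Let $V_\eps$ be the set of vertices in the closure of $D_\eps(B_\eps)$. It
contains the vertices of $C_\eps$, and $V_\eps\cap I=V(B_\eps)$. By Lemma
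\ref{lem:boundary} and the Jordan curve theorem,
\begin{equation}\label{eq:cross}
\text{every path from $V_-$ to $V_+$ shares a vertex with every geodesic.}
\end{equation}
In particular, $V_-\cap V_+$ is the set of bottlenecks. A vertex \emph{has
side $\eps$} if it lies in $V_\eps\setminus V_{-\eps}$.

An \emph{arch} is a path of length at least 2 with both ends in $I$ and no
inner vertex in $I$. If its ends have levels $i\le j$, then its \emph{span} is
the interval $(i,j)$, and it \emph{covers} the levels strictly between $i$ and
$j$. It is \emph{long} if it covers the level of a bottleneck. If one inner
vertex of an arch has side $\eps$, then the interior of the arch lies in
$D_\eps(B_\eps)$ and its ends lie on $B_\eps$. We then say that the arch has
side $\eps$.

\begin{lemma}\label{lem:arches}\mbox{}
\begin{enumerate}
\item The level of each bottleneck other than $s,t$ is covered by an arch.
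\item Every long arch has a side.
\item Two arches with the same side and with spans $(i,j)$ and $(i',j')$,
where $i<i'<j<j'$, have a common inner vertex.
\item An arch with side $\eps$ does not cover the level of any vertex of
$C_\eps\cap I$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf 1.} Take an $s$-$t$-path avoiding the bottleneck $b$. Among its vertices
in $I$, some two successive ones have levels below and above $h(b)$
respectively. They are non-adjacent, so the segment between them is an arch.

{\bf 2.} Let the arch cover the level of a bottleneck $b$, and let $z$ be an
inner vertex of it. Regard a point $o\in O_-$ as the point at infinity.
Consider the closed curve $K_1$ formed by $B_-[s,b]$ and $B_+[s,b]$, and the
closed curve $K_2$ formed by $B_-[b,t]$ and $B_+[b,t]$. We can get from $z$ to
$o$ without meeting $K_1$: follow the arch to its upper end, ascend to $t$,
and enter $O_-$. Hence $K_1$ has winding number 0 around $z$. By symmetry, so
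has $K_2$. Modulo 2, the sum of $K_1$ and $K_2$ equals the sum of the Jordan
curves $B_-\cup\gamma$ and $B_+\cup\gamma$. Therefore $z\in D_-(B_-)$ if and
only if $z\in D_-(B_+)$. It follows that $z$ lies in $D_-(B_-)$ or in
$D_+(B_+)$.

{\bf 3.} The arches run through the disc $D_\eps(B_\eps)$, and their ends
alternate on its boundary.

{\bf 4.} Suppose that the level of $x\in C_\eps\cap I$ is covered. Then $x$
lies on $B_\eps$ strictly between the ends of the arch. Join $x$ to an inner
point of $\gamma$ by a curve through $O_\eps\subseteq D_\eps(B_\eps)$. This
curve must cross the arch, which is impossible inside a face.
\end{proof}

\subsection{Comparing sides between bottlenecks}

We say that $p\in I$ \emph{dominates} a level if $p\le z$ for all $z$ on that
level. For $p,q\in I$ with $h(p)\le h(q)$ we define three relations, each of
depth $\lambda+1$:
\begin{itemize}
\item $p\to q$ if $h(p)<h(q)$, the vertex $p$ dominates level $h(q)$, and some
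$z\le q$ on level $h(q)-1$ satisfies $p\not\le z$;
\item $E_0(p,q)$ if $p$ does not dominate level $h(q)$ and $p\le q$;
\item $E_1(p,q)$ if $p\not\le q$.
\end{itemize}

\begin{lemma}\label{lem:zigzag}\mbox{}
\begin{enumerate}
\item If $p\in B_\eps$ and $p\to q$, then $q\in B_{-\eps}$.
\item Let $p\in B_\eps$ and $q\in B_-\cup B_+$. If $E_0(p,q)$, then $q$ has
side $\eps$. If $E_1(p,q)$, then $q$ has side $-\eps$.
\item Let $p,q\in I$ and $h(p)\le h(q)$, with no bottleneck on any level in
$[h(p),h(q)]$. Then there is a chain $p=z_0\to\dots\to z_k$ with
$0\le k\le h(q)-h(p)$ such that $E_0(z_k,q)$ or $E_1(z_k,q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf 1.} Let $q^*$ be the vertex of $B_{-\eps}$ on level $h(q)$, and let $z$
be as in the definition. There is an ascending path from $p$ to $q^*$. By
\eqref{eq:cross} it meets a geodesic through $z$ and $q$. A meeting below
level $h(q)$ would give $p\le z$. Hence $q=q^*$.

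{\bf 2.} Suppose that $p\le q$ and $q\in B_{-\eps}$. An ascending path from
$p$ to $q$ meets every geodesic, so $p$ dominates level $h(q)$. Thus
$E_0(p,q)$ implies $q\notin B_{-\eps}$. Clearly, $E_1(p,q)$ implies
$q\notin B_\eps$.

{\bf 3.} Suppose that $z_i$ has been chosen, with level in $[h(p),h(q)]$. If
it does not dominate level $h(q)$, we stop. Otherwise let $j\le h(q)$ be the
least level it dominates. As $z_i$ is not a bottleneck, $j>h(z_i)$. Choose $z$
on level $j-1$ with $z_i\not\le z$, and choose $z_{i+1}\ge z$ on level $j$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:side}}\label{ss:side}

We first treat vertices $x,y\in(C\cap I)\setminus\{s,t\}$, assuming by
symmetry that $h(x)\le h(y)$. For the given strip and the given $x,y$ we
construct a \emph{certificate}. This is a formula which is true for them and
whose truth, in any strip, determines whether the two vertices lie on the same
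arc.

\smallskip\noindent\textit{Construction.}
Consider the spans of long arches that are maximal under inclusion. List those
covering some level in $[h(x),h(y)]$ as $(i_1,j_1),\dots,(i_m,j_m)$, where
$m\ge0$ and both coordinates increase strictly. Choose an arch $A_k$ with span
$(i_k,j_k)$, lower end $q_k$, and upper end $p_k$. Note that
\begin{equation}\label{eq:disjoint}
\text{arches with different maximal spans have no common inner vertex,}
\end{equation}
since otherwise their union would contain an arch with a larger span.

Put $p_0=x$ and $q_{m+1}=y$. For $0\le k\le m$, the pair $(p_k,q_{k+1})$ is of
one of two kinds.

It is an \emph{overlap} if $h(q_{k+1})<h(p_k)$. For $0<k<m$ this means that
$i_k<i_{k+1}<j_k<j_{k+1}$. For $k=0$ it means that $A_1$ covers $h(x)$, and
for $k=m$ that $A_m$ covers $h(y)$.

Otherwise the pair is a \emph{gap}. Then $[h(p_k),h(q_{k+1})]$ is contained in
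$[h(x),h(y)]$, and no listed span covers any of its levels. By Lemma
\ref{lem:arches}.1 there is no bottleneck on these levels. Lemma
\ref{lem:zigzag}.3 therefore gives a chain from $p_k$ to $q_{k+1}$.

Now walk from $x$ to $y$ along the arches, crossing each gap by its chain and
each overlap by a single jump. By \eqref{eq:disjoint}, $m\le n-|I|$ and the
arches take at most $2n$ steps. The gaps and overlaps take at most
$m+1+d(s,t)\le n$ steps. To each step we assign a binary relation. For both
ends of the step it prescribes the level, or else non-membership in $I$. For a
step in an arch it also requires adjacency, and for a step in a gap it
requires the relation $\to$, $E_0$, or $E_1$ used there. The certificate says
that
\begin{enumerate}
\item[(a)] the set of levels of bottlenecks and the set of spans of arches are
the same as in the given strip, and
\item[(b)] $(x,y)$ belongs to the composition of the assigned relations.
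\end{enumerate}
By Lemma \ref{lem:halving}, being joined by an arch has depth $2\lambda$, so
(a) has depth $2\lambda+2$. Condition (b) has depth
$\lambda+1+\lceil\log3n\rceil\le2\lambda+3$.

\smallskip\noindent\textit{Soundness.}
Suppose that the certificate holds in some strip for vertices $x',y'$ that lie
on the distinguished cycle and are not poles. By (b), both lie on geodesics.
The part of the witnessing sequence that corresponds to $A_k$ contains an arch
$A'_k$ with the same ends as this part and with span $(i_k,j_k)$. By (a), this
arch is long and its span is maximal. By Lemma \ref{lem:arches}.2 it has a
side. Give each member of the sequence $x',A'_1,\dots,A'_m,y'$ a sign: an arch
gets its side, and $x'$ and $y'$ get the signs of their arcs.

At an overlap, consecutive members have opposite signs. For two arches this
follows from Lemma \ref{lem:arches}.3 and \eqref{eq:disjoint}, and for an arch
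and a vertex from Lemma \ref{lem:arches}.4. At a gap, the chain starts and
ends on the boundaries $B_\eps$ indexed by the signs of the two members. By
Items 1 and 2 of Lemma \ref{lem:zigzag}, the length of the chain and its last
relation determine whether these signs agree. Hence the certificate alone
determines whether $x'$ and $y'$ have the same sign.

Let $\sigma_0(x,y)$ be the disjunction of the finitely many certificates that
arise from pairs on the same arc, together with their variants with $x$ and
$y$ interchanged. It has depth $2\lambda+3$ and is correct whenever
$x,y\in I$.

\smallskip\noindent\textit{Vertices outside $I$.}
Let $x\in C_\eps\setminus I$. Then $x$ is an inner vertex of an arch contained
in $C_\eps$, with lower end $q$ and upper end $p$. Let $K$ be the component of
$J-I$ containing $x$. All neighbors of $K$ in $I$ lie on $B_\eps$. By Lemma
\ref{lem:arches}.4, $q$ is the lowest of them and $p$ is the highest. Put
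$x^*=p$ if $p\ne t$, and $x^*=q$ if $p=t$ and $q\ne s$. In the remaining case
$x^*$ is undefined. For $x\in I$ put $x^*=x$. When defined, $x^*$ is a vertex
of $I\setminus\{s,t\}$ on the same arc as $x$. The relation $z=x^*$ has depth
$2\lambda+1$.

If $x^*$ is undefined, then $K$ contains all inner vertices of $C_\eps$ and no
vertex of $C_{-\eps}$. So if $x^*$ or $y^*$ is undefined, we let $\sigma$ say
that $x$ and $y$ are in one component of $J-I$. Otherwise we let it say
\[
\exists z\,\big(z=x^*\wedge\exists x\,(x=y^*\wedge\sigma_0(z,x))\big).
\]
The depth is at most $2\lambda+5$, and Lemma \ref{lem:side} follows.

\subsection{Proof of Lemma \ref{lem:local}}

We begin with $\Psi$. Deleting the edge $ab$ from $G$ merges two faces and
produces a strip with poles $a,b$. The two given flags lie on the same face
exactly when $c$ and $e$ lie on the same arc. So $\Psi$ is $\sigma(a,b,c,e)$
with the edge $ab$ removed from the adjacency relation.

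For $\Phi$, let $a$ and $c$ be distinct neighbors of $b$, and put
$S=\Gamma(a)\cap\Gamma(c)$. The formula distinguishes two cases.

\case{1}{$S=\{b\}$.}
The graph $G-b$ is a strip with poles $a,c$. The triple $(a,b,c)$ is a flag if
and only if all $x,y\in\Gamma(b)\setminus\{a,c\}$ satisfy $\sigma(a,c,x,y)$ in
this strip. To evaluate $\sigma$ there, we restrict its quantifiers to
vertices that are not common neighbors of $a$ and $c$. This restriction does
not mention $b$, so the variable for $b$ can be reused inside $\sigma$. We
obtain five variables and depth $2\lambda+7$.

\case{2}{$|S|\ge2$.}
Put $U=S\cup\{a,c\}$. Call a path a \emph{link} if it has no inner vertex in
$U$. Call a component of $G-U$ \emph{full} if it is adjacent to each of
$a,b,c$. We claim that $(a,b,c)$ is a flag if and only if
\begin{enumerate}
\item[(i)] $b$ is linked to at most one vertex of $S\setminus\{b\}$, and
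\item[(ii)] every full component contains $\Gamma(b)\setminus\{a,c\}$.
\end{enumerate}
With parameters $a,c$, being linked has depth $\lambda$. So these conditions
take five variables and depth $\lambda+2$, and it remains to prove the claim.
By triconnectivity, every component of $G-U$ has at least three neighbors in
$U$. Hence each $x\in\Gamma(b)\setminus\{a,c\}$ lies in a full component, or
the edge $bx$ begins a link from $b$ to $S\setminus\{b\}$.

Suppose that $(a,b,c)$ is a flag. In its face insert a vertex $o$ adjacent to
$a,b,c$. If $b$ is linked to two vertices $b_1,b_2\in S\setminus\{b\}$, we get
a $K_{3,3}$ minor with parts $\{a,b,c\}$ and $\{o,b_1,b_2\}$. If a full
component $K$ misses some $x\in\Gamma(b)\setminus\{a,c\}$, then $x$ lies in a
connected set $X$ that is disjoint from $K\cup\{a,b,c\}$ and adjacent to each
of $a,b,c$. We get a $K_{3,3}$ minor with parts $\{a,b,c\}$ and $\{o,K,X\}$.
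This proves (i) and (ii).

Conversely, assume (i) and (ii), and suppose that neighbors $a,x,c,y$ occur
around $b$ in this order. A 4-cycle through $a,b,c$ and another vertex of $S$
shows that $x$ and $y$ are not in the same component of $G-U$. By (ii),
neither is in a full component. So $bx$ and $by$ begin links to
$S\setminus\{b\}$, and by (i) these end at the same vertex $b'$. The two links
form a cycle $Z$ separating $a$ from $c$. In particular, $S=\{b,b'\}$ and
$a,c$ are non-adjacent. Take an $a$-$c$-path in $G-\{b,b'\}$. Its inner
vertices lie in one component of $G-U$. Since the path meets $Z$, this
component contains $x$ or $y$. It is therefore full, a contradiction. Lemma
\ref{lem:local} follows.

\section{Global strategy}\label{s:global}

Let $G$ be a triconnected planar graph of order $n$. We play the five-pebble
game on two copies of $G$, using primes for objects in the second copy.
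Duplicator is \emph{caught} if some corresponding pebbled tuples disagree on
equality, $\Phi$, or $\Psi$. By Lemma \ref{lem:local} and Proposition
\ref{prop:game}, Spoiler then wins within $2\lambda+7$ more rounds.

Halving a walk on flags in the obvious way needs too many pebbles. Spoiler
will instead hold only an edge. Duplicator's edge begins two flags, and
Spoiler keeps one pebble as evidence against each of them.

\subsection{Refuting a pair of flags}

Words are taken over the alphabet $\{\rho,\tau,\kappa\}$.

\begin{definition}
A pair of vertices $(q,q')$ \emph{refutes} a pair of flags $(f,f')$
\emph{within $\ell$} if there are a word $w$ of length at most $\ell$ and an
index $i\in\{0,1,2\}$ such that $q=(fw)_i$ and $q'\ne(f'w)_i$.

A position has \emph{type $(k,\ell)$} if, for some flags $f$ and $f'$, the
pairs $(f_0,f'_0)$ and $(f_1,f'_1)$ are pebbled, some pebbled pair refutes
$(f,f'\rho)$ within $k$, and some pebbled pair refutes $(f,f')$ within $\ell$.
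\end{definition}

Such a position needs at most four pairs of pebbles, so one pair is free.
Replacing $f'$ by $f'\rho$ shows that the types $(k,\ell)$ and $(\ell,k)$
coincide. Define a nondecreasing sequence by
\[
L_0=L_1=L_2=3,\qquad L_r=L_{r-2}+L_{r-3}-2\quad(r\ge3).
\]

\begin{lemma}\label{lem:exchange}
Let $r\ge1$. From a position of type $(L_{r-1},L_r)$, Spoiler can catch
Duplicator within $r+3$ rounds.
\end{lemma}

\begin{proof}
For $r\le2$ the type is $(3,3)$. Spoiler pebbles $f_2$. Unless she is caught,
Duplicator completes one of the flags $f'$ and $f'\rho$, say $f'$. Spoiler
keeps the pair refuting $(f,f')$ and applies the letters of its word $w$ one
by one. The letter $\tau$ needs no move. Each of $\rho$ and $\kappa$ needs one
move with the free pebble, and the reply is forced by equality, $\Phi$, and
$\Psi$. After at most four rounds in total, $fw$ is pebbled against $f'w$, and
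the refuting pair violates equality.

Let $r\ge3$. Suppose that $(p,p')$ refutes $(f,f'\rho)$ within $L_{r-1}$ and
that $(q,q')$ refutes $(f,f')$ by a word $w$ with $|w|\le L_r$. Write $w=uv$
with $|u|\le L_{r-3}-1$ and $|v|\le L_{r-2}-1$. If $f'\rho u=f'u\rho$, replace
$u$ by $u\tau$ and $v$ by $\tau v$. In view of \eqref{eq:noncomm}, we now have
\[
|u|\le L_{r-3},\qquad |v|\le L_{r-2},\qquad f'\rho u\ne f'u\rho,
\]
and $uv$ acts as $w$ does. Put $g=fu$ and $g'=f'u$. Then
\[
f'\rho u\notin\{g',g'\rho\}\quad\text{and}\quad
g'\rho u^{-1}\notin\{f',f'\rho\},
\]
where $u^{-1}$ is the reversed word. Only two flags begin with any given
ordered edge. Hence there are $i,j\in\{0,1\}$ with
\begin{equation}\label{eq:exchange}
(f'\rho u)_i\ne g'_i\quad\text{and}\quad(g'\rho u^{-1})_j\ne f'_j.
\end{equation}

Spoiler puts the free pebble on $g_i$. If the reply is not $g'_i$, the new
pair refutes $(f,f')$ within $L_{r-3}$. Together with $(p,p')$ it gives a
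position of type $(L_{r-2},L_{r-1})$, reached in one round.

Otherwise, by \eqref{eq:exchange}, the pair $(g_i,g'_i)$ refutes $(f,f'\rho)$
within $L_{r-3}$. So $(p,p')$ is no longer needed, and Spoiler has a pebble to
put on $g_{1-i}$. If the reply is not $g'_{1-i}$, the new pair refutes
$(f,f')$ within $L_{r-3}$. If the reply is $g'_{1-i}$, we pass to the flags
$g$ and $g'$. The pair $(q,q')$ refutes $(g,g')$ by the word $v$, and by
\eqref{eq:exchange} the pair $(f_j,f'_j)$ refutes $(g,g'\rho)$ by the word
$u^{-1}$. Either way, a position of type $(L_{r-3},L_{r-2})$ is reached in two
rounds. The lemma follows by induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:depth}}

Fix a flag $f$ and distinct vertices $u,v$. Consider the position in which
$(f_0,f_1,f_2,u)$ is pebbled against $(f_0,f_1,f_2,v)$. The pair $(f_2,f_2)$
refutes $(f,f\rho)$ by the empty word. Some word of length less than $12n$
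takes $f$ to a flag containing $u$, so $(u,v)$ refutes $(f,f)$ within $12n$.

The number $\theta=2^{2/5}$ satisfies $\theta^3<\theta+1$. By induction,
$L_r-2\ge\theta^{r-2}$. Thus $L_r\ge12n$ for
\[
r=\lceil2.5\log(12n)\rceil+2<2.5\log n+12.
\]
By Lemma \ref{lem:exchange}, Spoiler wins within
$(r+3)+(2\lambda+7)<4.5\log n+24$ rounds. Proposition \ref{prop:game} and
Lemma \ref{lem:define} with $k=3$ give $D^5(G)<4.5\log n+29$.

\section{Defining a graph with four variables}\label{s:width}

We turn to Theorem \ref{thm:width}. Let $G$ be a triconnected planar graph.
For tuples of at most four vertices, write $\bar u\equiv\bar v$ if they
satisfy the same four-variable formulas in $G$. Since $G$ is finite, each
equivalence class is defined in $G$ by one such formula. Consequently, if
$\bar u\equiv\bar v$ have length at most 3, then for every $x$ there is a $y$
with $(\bar u,x)\equiv(\bar v,y)$.

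Call $(a,b)$ a \emph{base} if $(a,b,u)\equiv(a,b,v)$ implies $u=v$. By Lemma
\ref{lem:define}, a graph with a base has logical width at most 4. We will
show that a graph without a base is a bipyramid or belongs to a short list.

\subsection{Preliminaries}

We need Tutte's theorem \cite{Tut} in the form that allows arbitrary positive
weights, not necessarily symmetric; see Floater \cite{Flo} and Gortler,
Gotsman, and Thurston \cite{GGT}.

\begin{proposition}\label{prop:tutte}
Map the vertices of a triconnected planar graph to the plane so that a facial
triangle goes to three non-collinear points and every other vertex is a convex
combination of its neighbors with positive coefficients. Then the map is
injective.
\end{proposition}

Choosing the weights suitably removes the counting from the argument of
\cite{KPS}.

\begin{lemma}\label{lem:tutte}
Let $V(G)$ be partitioned so that any two vertices of one class have neighbors
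in the same set of classes. If each vertex of some flag forms a class by
itself, then all classes are singletons.
\end{lemma}

\begin{proof}
Let $(a,b,c)$ be the flag. Add the edge $ac$ if it is missing, so that $abc$
is a facial triangle. Place these three classes at non-collinear points, and
place every other class at the barycenter of the classes containing its
neighbors. This linear system is solvable because the quotient graph is
connected. Put each vertex at the position of its class. A vertex other than
$a,b,c$ is then a positive convex combination of its neighbors: divide the
weight of each class equally among the neighbors in that class. Now apply
Proposition \ref{prop:tutte}.
\end{proof}

\begin{lemma}\label{lem:cycles}
Three variables distinguish cycles of different lengths. If $p\ge4$ and $H$
satisfies the same three-variable sentences as the cycle $C_p$, then either
$H\cong C_p$, or $p=6$ and $H$ is $K_{m,m}$ minus a perfect matching for some
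$m\ge4$.
\end{lemma}

\begin{proof}
Three variables express distances. So they determine the diameter of a
connected graph and whether it is bipartite, and these data determine the
length of a cycle. The graph $H$ is connected and triangle-free, with minimum
degree at least 2. If $p\ne6$, it has no three vertices at pairwise distance
2, so it is a cycle. If $p=6$, it is bipartite of diameter 3, and each vertex
has exactly one vertex at distance 3. So it is a complete bipartite graph
minus a perfect matching.
\end{proof}

\subsection{Graphs without a base}

\begin{assumption}\label{ass:nobase}
Throughout this subsection, $G$ has no base.
\end{assumption}

Fix two vertices of a flag, and partition $V(G)$ according to the
$\equiv$-class of the triple that a vertex forms with these two. By Lemma
\ref{lem:tutte}, the third vertex of the flag is not alone in its class. Thus
for every flag $(a,b,c)$ there are $b'\ne b$ and $c'\ne c$ with
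\begin{equation}\label{eq:twins}
(a,b',c)\equiv(a,b,c)\equiv(a,b,c').
\end{equation}
If $b$ has degree 3, then $c'$ must be its third neighbor. It follows that
\begin{equation}\label{eq:deg3}
\text{if $\deg b=3$, then $\Gamma(b)$ is a clique or an independent set.}
\end{equation}

Call a flag \emph{tame} if every triple equivalent to it is a flag. Call a
cycle \emph{short} if it is induced and has length 3 or 4.

\begin{lemma}\label{lem:onetame}
Some flag is tame.
\end{lemma}

\begin{proof}
By \eqref{eq:twins}, $G$ has a 4-cycle and hence a short cycle. Choose a short
cycle $Z$ and an open region $\Delta$ of it containing the least possible
positive number of vertices. Let $b$ be a vertex in $\Delta$. In each of two
cases we define, for all vertices $v$, a graph $\Lambda(v)$ on $\Gamma(v)$.
It will turn out that $\Lambda(b)$ is the cycle of consecutive neighbors of
$b$.

\case{1}{$b$ lies on a non-facial short cycle $Y$.}
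Both regions of $Y$ contain vertices, so by minimality $Y$ leaves the closure
of $\Delta$. As $Z$ has no chord, $Y$ has a vertex $w$ in the other region of
$Z$. Hence $Y=abcw$ with $a,c$ non-adjacent vertices of $Z$, and $Z=axcy$. The
path $abc$, together with those of the edges $bx,by$ that exist, cuts $\Delta$
into regions bounded by short cycles. By minimality these contain no vertices.
So $\{a,c\}\subset\Gamma(b)\subseteq V(Z)$, and \eqref{eq:deg3} forces
$\Gamma(b)=V(Z)$. In this case we let $\Lambda(v)$ be the subgraph induced on
$\Gamma(v)$.

\case{2}{All short cycles through $b$ are facial.}
Join two vertices in $\Lambda(v)$ if they are adjacent or have a common
neighbor outside $\Gamma(v)\cup\{v\}$, which we call a \emph{witness}. An edge
$ac$ of $\Lambda(b)$ gives a short cycle through $a,b,c$, so $(a,b,c)$ is a
flag. Conversely, suppose that $(a,b,c)$ is a flag and $ac$ is not an edge of
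$\Lambda(b)$. Then the vertex $b'$ from \eqref{eq:twins} lies in $\Gamma(b)$.
The triangles $abb'$ and $cbb'$ are facial, so $\Gamma(b)=\{a,b',c\}$,
contrary to \eqref{eq:deg3}.

\smallskip
Now let $(a,b,c)$ be a flag, let $(\hat a,\hat b,\hat c)\equiv(a,b,c)$, and
put $p=\deg b$. The edge relation of $\Lambda(v)$ is definable with four
variables, including $v$. So $\hat a\hat c$ is an edge of $\Lambda(\hat b)$,
and this graph satisfies the same three-variable sentences as $C_p$.

Suppose that $p\ge4$. Then $\Lambda(\hat b)$ is triangle-free, so no two of
its edges share a witness. Hence $G$ contains a subdivision of the graph
obtained by joining $\hat b$ to all of $\Lambda(\hat b)$. Thus
$\Lambda(\hat b)$ is outerplanar and has a vertex of degree at most 2. By
Lemma \ref{lem:cycles} it is a cycle. Since a wheel has a unique embedding,
this cycle lists the neighbors in their order around $\hat b$. So
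$(\hat a,\hat b,\hat c)$ is a flag.

Suppose that $p=3$, which occurs only in Case 2. It suffices to show that
$\deg\hat b=3$. Assume that $\deg\hat b\ge4$. Then $\Gamma(\hat b)$ is not a
clique, so by \eqref{eq:deg3} both $\Gamma(b)$ and $\Gamma(\hat b)$ are
independent. As $\Lambda(\hat b)$ is complete, every two neighbors of $\hat b$
have a witness. Take non-consecutive neighbors $x,y$ with witness $w$. The
cycle $\hat bxwy$ separates each remaining neighbor from some other neighbor,
and the witness of these two must be $w$. So $w\ne\hat b$ is adjacent to all
of $\Gamma(\hat b)$. Since $b\equiv\hat b$, some vertex $w^*\ne b$ is adjacent
to all of $\Gamma(b)$. This gives three short, hence facial, cycles through
the non-adjacent vertices $b$ and $w^*$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:alltame}
Equivalent vertices have equal degrees. Moreover, one of the following holds.
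\begin{enumerate}
\item All faces are triangles, and the two vertices opposite to any edge have
equal degrees.
\item All faces are quadrilaterals, and opposite vertices of any face have
equal degrees.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f=(a,b,c)$ be tame, and take $b',c'$ as in \eqref{eq:twins}. Clearly,
$f\tau$ is tame. The triple $(a,b,c')$ is a flag, so $f\rho\equiv f$ and
$f\rho$ is tame. If $a$ and $c$ are adjacent, then every triple equivalent to
$f$ is a facial triangle, so $f\kappa=(b,a,c)$ is tame. If they are not
adjacent, then the flags $(a,b,c)$ and $(a,b',c)$ lie on the same face, which
is the quadrilateral $abcb'$. Any triple equivalent to $f\kappa=(b,a,b')$
extends to a quadruple equivalent to $(b,a,b',c)$, and this quadruple is a
facial cycle for the same reason. Again $f\kappa$ is tame.

By Lemma \ref{lem:onetame} and transitivity, all flags are tame. The set of
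flags is therefore definable in $G$ with four variables. Applying Lemma
\ref{lem:cycles} to the cycles of consecutive neighbors, we see that
equivalent vertices have equal degrees. Since $f\rho\equiv f$, faces sharing
an edge are both triangles or both quadrilaterals. The claims on opposite
vertices follow from $c'\equiv c$ and $b'\equiv b$.
\end{proof}

In the first case all faces have the same degrees $(p,q,r)$, up to order. The
degrees of the neighbors alternate around each vertex, so if one of $p,q,r$ is
odd, the other two are equal. Euler's formula gives $1/p+1/q+1/r>1/2$. In the
second case all faces have degrees $(p,q,p,q)$, with $1/p+1/q>1/2$.

The solutions are as follows. The patterns $(3,3,3)$, $(3,3,3,3)$, and
$(3,6,6)$ belong to the tetrahedron, the cube, and the triakis tetrahedron.
The pattern $(4,4,r)$ with $r\ge3$ belongs to the bipyramid over $C_r$. All
other solutions appear in the next table, where $P$ is the octahedron or the
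icosahedron.

\begin{center}
\begin{tabular}{l|c|c}
graph & octahedron & icosahedron\\\hline
$P$ & $(4,4,4)$ & $(5,5,5)$\\
vertex-face incidence graph of $P$ & $(3,4,3,4)$ & $(3,5,3,5)$\\
the same with the edges of $P$ & $(3,8,8)$ & $(3,10,10)$\\
the same with the edges of the dual instead & $(4,6,6)$ & $(5,6,6)$\\
barycentric subdivision of $P$ & $(4,6,8)$ & $(4,6,10)$
\end{tabular}
\end{center}

The pattern determines the graph, by a classical argument. Each listed graph
tiles the round sphere so that adjacent faces are mirror images and the angles
at a vertex of degree $p$ are $2\pi/p$. Give the faces of $G$ the shape
belonging to its pattern. The result is a sphere of constant curvature 1,
hence a round sphere, and its tiling is generated from one face by reflections
in edges. So $G$ is the listed graph.

\subsection{Proof of Theorem \ref{thm:width}}

\noindent\textit{Upper bounds.}
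Theorem \ref{thm:depth} gives $W(G)\le5$ in all cases. To prove $W(G)\le4$
outside the three exceptions, we may adopt Assumption \ref{ass:nobase}. Then
$G$ is a bipyramid or a graph from the table. By Lemma \ref{lem:alltame}, the
set of vertices of any given degree is defined in $G$ by a four-variable
formula.

Let $G$ be the bipyramid over $C_r$, where $r\ne4$. Take the formula defining
its two apices. We say that exactly two vertices satisfy it, that they are
non-adjacent and adjacent to all other vertices, and that the other vertices
induce $C_r$. Four variables suffice for this, as they can express that every
degree in a definable subgraph is 2.

Let $G$ be in the table, and let $G'$ satisfy the same four-variable
sentences. The set $M=V(P)$ consists of all vertices of one particular degree
in $G$. The edges of $P$ are the pairs of distinct vertices of $M$ at minimum
distance. The formulas defining $M$ and $P$ in $G$ define a set $M'$ and a
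graph $P'$ in $G'$. The graph $P'$ is connected. By Lemma \ref{lem:cycles},
all its neighborhoods induce $C_4$ or all induce $C_5$, as in $P$. The
octahedron and the icosahedron are the only connected graphs with these
respective properties, so $P'\cong P$. The following facts about $G$ are
expressible with four variables and hence carry over to $G'$.
\begin{itemize}
\item The subgraph induced on $M$ is $P$ or is edgeless, according to the row
of the table.
\item The \emph{trace} $\Gamma(v)\cap M$ of a vertex $v\notin M$ is an edge or
a triangle of $P$, and distinct vertices have distinct traces.
\item According to the row, all triangles of $P$ are traces or none is, and
likewise for edges.
\item Adjacency of two vertices outside $M$ is a fixed function of the sizes
of their traces and of whether these traces share two vertices.
\end{itemize}
Thus an isomorphism from $P$ to $P'$ extends to one from $G$ to $G'$. A graph
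with this property is defined by a single four-variable sentence. Here the
sentence is explicit: it states the four facts above, together with the
connectivity and the neighborhood condition for $P$.

\smallskip\noindent\textit{Lower bounds.}
Let $X$ be a finite set. Let $G_m$ be a graph on $\{1,\dots,m\}\times X$ in
which adjacency of $(i,x)$ and $(j,y)$ depends only on $x$, $y$, and whether
$i=j$, by a rule independent of $m$. Duplicator never loses the $m$-pebble
game on $G_m$ and $G_{m+1}$: she preserves the second coordinates and the
equalities between the first coordinates. Hence $W(G_m)>m$.

The three exceptional graphs have this form with $m=4$. They are $K_4$, the
graph $K_{4,4}$ minus a perfect matching, and the latter graph with one side
turned into a clique. The Cartesian product of a triangle and a path with at
least two vertices is triconnected and planar, and it has this form with
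$m=3$. All these products therefore have logical width exactly 4. This
completes the proof of Theorem \ref{thm:width}.

\end{document}
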